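\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{assumption}[lemma]{Assumption}

\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\F}{\mathscr{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\cid}{\stackrel{d}{\longrightarrow}}
\newcommand{\cip}{\stackrel{P}{\longrightarrow}}

\title{\textsc{A short proof of the invariance principle for $U$-statistics of near epoch dependent series}}
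\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The change-point test for Kendall's tau of Dehling, Vogel, Wendler and Wied rests on an invariance principle for $U$-statistics of series that are near epoch dependent in probability on an absolutely regular process. We give a short proof of this principle in its full generality, with unbounded kernels and without moments of the data. The degenerate part is cut into strips of fixed width. A single coupling turns a strip into a sum over two independent series, and the strips are added up by the triangle inequality. This replaces the covariance inequality for four ordered observations, the second Hoeffding decomposition and the maximal inequality of the original proof. One of the two original moment conditions turns out to be unnecessary. Strips of width one give the consistency of the long run variance estimator, and with it the null distribution of the test.
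\end{abstract}

\section{Introduction}

Whether the association between two time series is stable can be tested by computing Kendall's tau from the first $k$ observations and following it as $k$ grows. The same can be done for Gini's mean difference or any other $U$-statistic. Critical values then come from a functional limit theorem. For financial data, this theorem should tolerate heavy tails as well as serial dependence that is not of mixing type.

\citet[Theorem 2.5]{dvww} established such a result under a condition they call $P$-near epoch dependence. It extends the invariance principles of \citet{yoshihara} and \citet{dk83} for absolutely regular data, and complements the central limit theorems of \citet{dk86} and \citet{bbd} for functionals of such data. In the Hoeffding decomposition, the linear part is an ordinary partial sum and is covered by classical theory. The work lies in showing that the degenerate part, a sum over the triangle $1\le i<j\le k$, is negligible uniformly in $k$.

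The purpose of this paper is to shorten that work. The usual approach is to square the sum over the triangle. One then has to handle four observations of the same series in every relative position, and afterwards to pass from a fixed $k$ to the maximum. We observe that much less cancellation is needed. A row of the triangle, meaning the terms with a given $j\le n$, has a sum of order $\sqrt n$. Adding the rows in absolute value gives the order $n^{3/2}$, which only just misses the target $o(n^{3/2})$. A strip of $m$ consecutive rows has a sum of order $\sqrt{nm}$, so adding the $n/m$ strips gives $n^{3/2}/\sqrt m$. This suffices, with $m$ held fixed while $n\to\infty$. A strip of fixed width is easy to bound, since nearly all of its terms pair one short block of observations with its remote past.

Section \ref{sec:inv} states the invariance principle and the consistency of the variance estimator, and Section \ref{sec:tau} specializes them to Kendall's tau. Section \ref{sec:prev} compares the argument with earlier ones and names the sources of its ingredients. The proofs are in Appendices \ref{app:pned} to \ref{app:proofs}.

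Vectors are set in bold. We write $|\cdot|_1$ and $|\cdot|_2$ for the usual vector norms and $\|\cdot\|_q$ for the $L_q$ norm of a random variable. The probability space is enlarged whenever a construction calls for it.

\section{Invariance Principle and Variance Estimation}
\label{sec:inv}

Consider a strictly stationary process $((\bX_i,\bZ_i))_{i\in\Z}$ with values in a Euclidean space, of which $\bX_i\in\R^d$ is observed. Let $F$ be the distribution of $\bX_0$, and let $\bX,\bY$ be independent with distribution $F$. For a symmetric Borel function $g:\R^d\times\R^d\to\R$, put $U_0=U_1=0$ and
\[
 U_n=\frac{2}{n(n-1)}\sum_{1\le i<j\le n}g(\bX_i,\bX_j),\qquad n\ge2 .
\]
With
\[
 U=Eg(\bX,\bY),\qquad g_1(\bx)=Eg(\bx,\bY)-U,\qquad g_2(\bx,\by)=g(\bx,\by)-g_1(\bx)-g_1(\by)-U,
\]
the Hoeffding decomposition reads, for $k\ge2$,
\begin{equation}\label{eq:hoeffding}
 k(U_k-U)=2\sum_{i=1}^k g_1(\bX_i)+\frac{2D_k}{k-1},\qquad\text{where}\quad D_k=\sum_{1\le i<j\le k}g_2(\bX_i,\bX_j).
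\end{equation}
The kernel $g_2$ is degenerate: $Eg_2(\bX,\by)=0$ for $F$-almost all $\by$.

\begin{definition}\rm
Let $\F_a^b=\sigma(\bZ_i:a\le i\le b)$.
\begin{enumerate}[(i)]
\item The \emph{absolute regularity coefficients} of $(\bZ_i)$ are
\[
 \beta_k=E\Big[\esssup_{A\in\F_{-\infty}^0}\big|P(A\mid\F_k^\infty)-P(A)\big|\Big],\qquad k\ge1 .
\]
\item We say that $(\bX_i)$ is \emph{$P$-near epoch dependent} ($P$-NED) on $(\bZ_i)$ if
\[
 P\big(|\bX_0-f_k(\bZ_{-k},\ldots,\bZ_k)|_1>\varepsilon\big)\le a_k\Phi(\varepsilon),\qquad k\ge1,\ \varepsilon>0,
\]
for some measurable maps $f_k$, constants $a_k\to0$ and a non-increasing $\Phi:(0,\infty)\to(0,\infty)$.
\end{enumerate}
\end{definition}

The first two assumptions involve the same $\delta>0$. The third is the variation condition, which goes back to \citet{dk86}.

\begin{assumption}\label{ass:dep}
The series $(\bX_i)$ is $P$-NED on $(\bZ_i)$, with
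\[
 a_k\Phi(k^{-6})=O\big(k^{-6(2+\delta)/\delta}\big)\qquad\text{and}\qquad\sum_{k=1}^\infty k\beta_k^{\delta/(2+\delta)}<\infty .
\]
\end{assumption}

\begin{assumption}\label{ass:mom}
$M=\sup_{n\ge1}E|g(\bX_0,\bX_n)|^{2+\delta}$ is finite.
\end{assumption}

\begin{assumption}\label{ass:var}
For some $L,\varepsilon_0>0$, the oscillation\footnote{It is universally measurable because $g$ is Borel. Using another norm on $\R^d$ only changes $L$ and $\varepsilon_0$.}
\[
 \omega_\varepsilon(\bx,\by)=\sup\big\{|g(\bx',\by')-g(\bx,\by)|:\ |\bx'-\bx|_1\le\varepsilon,\ |\by'-\by|_1\le\varepsilon\big\}
\]
satisfies $E[\omega_\varepsilon(\bX,\bY)^2]\le L\varepsilon$ whenever $0<\varepsilon<\varepsilon_0$.
\end{assumption}

These are Assumptions 2.2 to 2.4 of \citet{dvww}, with one omission. Those authors also bound the moments of $g$ evaluated at the approximations $f_k(\bZ_{i-k},\ldots,\bZ_{i+k})$, which we do not need. The existence of $U$ and $g_1$ follows from the assumptions, see Lemma \ref{lem:mom}.

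\begin{theorem}\label{th:fclt}
Let Assumptions \ref{ass:dep}, \ref{ass:mom} and \ref{ass:var} hold. Then the series
$\sigma^2=\sum_{r\in\Z}\cov(g_1(\bX_0),g_1(\bX_r))$
converges absolutely, and with a standard Brownian motion $W$,
\[
 \Big(\frac{\lfloor ns\rfloor}{\sqrt n}\,\big(U_{\lfloor ns\rfloor}-U\big)\Big)_{s\in[0,1]}\ \cid\ 2\sigma W\qquad\text{in }D[0,1].
\]
\end{theorem}

To estimate $\sigma^2$, \citet{dvww} use
\begin{equation}\label{eq:hac}
 \hat\sigma_n^2=\frac1n\sum_{i,j=1}^n\kappa\Big(\frac{|i-j|}{b_n}\Big)\hat\xi_i\hat\xi_j,
 \qquad
 \hat\xi_i=\frac1n\sum_{j=1}^ng(\bX_i,\bX_j)-\frac1{n^2}\sum_{j,k=1}^ng(\bX_j,\bX_k),
\end{equation}
with a weight function and bandwidth of the following kind.

\begin{assumption}\label{ass:hac}
The function $\kappa:[0,\infty)\to[-1,1]$ has $\kappa(0)=1$ and finitely many discontinuities, none of them at $0$. Moreover, $|\kappa|$ has a non-increasing integrable majorant, and $x\mapsto\int_0^\infty\kappa(t)\cos(xt)\,dt$ is integrable. Finally, $b_n\to\infty$ and $b_n=o(\sqrt n)$.
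\end{assumption}

Unlike $U_n$, the estimator contains the diagonal terms $g(\bX_i,\bX_i)$. The original proof of the next result \citep[Theorem 2.7]{dvww} applies the moment condition to them as well, and we make this explicit.

\begin{theorem}\label{th:hac}
If Assumptions \ref{ass:dep}, \ref{ass:mom}, \ref{ass:var} and \ref{ass:hac} hold and $E[g(\bX_0,\bX_0)^2]<\infty$, then $\hat\sigma_n^2\cip\sigma^2$.
\end{theorem}

Applying the map $x\mapsto\sup_s|x(s)-sx(1)|$ in Theorem \ref{th:fclt} and using Slutsky's lemma gives the limit of the CUSUM statistic. Here and below, $B$ is a standard Brownian bridge.

\begin{corollary}\label{cor:cusum}
If the conditions of Theorem \ref{th:hac} hold and $\sigma^2>0$, then
\[
 \frac1{2\hat\sigma_n}\max_{1\le k\le n}\frac k{\sqrt n}|U_k-U_n|\ \cid\ \sup_{0\le s\le1}|B(s)| .
\]
\end{corollary}

\section{Application to Kendall's tau}
\label{sec:tau}

Let $d=2$ and $\bX_i=(X_{i1},X_{i2})$. The sample Kendall's tau $\hat\tau_n$ is the $U$-statistic with kernel
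\[
 g(\bx,\by)=\sgn(x_1-y_1)\sgn(x_2-y_2).
\]
Write $\sigma_\tau^2$ for its long run variance. Let $F_n$ be the joint and $F_{n1},F_{n2}$ the marginal empirical distribution functions, and let $\hat\sigma_{\tau,n}^2$ be the estimator \eqref{eq:hac} with $\hat\xi_i$ replaced by
\[
 \hat\psi_i=4F_n(\bX_i)-2F_{n1}(X_{i1})-2F_{n2}(X_{i2})+1-\hat\tau_n .
\]
We recover Corollary 3.1 of \citet{dvww}.

\begin{corollary}\label{cor:tau}
Suppose that $\bX_0$ has a Lipschitz continuous distribution function, that Assumptions \ref{ass:dep} and \ref{ass:hac} hold, and that $\sigma_\tau^2>0$. Then
\[
 \frac1{2\hat\sigma_{\tau,n}}\max_{1\le k\le n}\frac k{\sqrt n}|\hat\tau_k-\hat\tau_n|\ \cid\ \sup_{0\le s\le1}|B(s)| .
\]
\end{corollary}

\section{Previous Proofs}
\label{sec:prev}

\citet[Lemmas D.1 to D.6]{dvww} first replace each observation by its finite-window approximation. This changes the marginal distribution and destroys the degeneracy of $g_2$, so they introduce a second Hoeffding decomposition and compare it with the first. They bound the new degenerate sum by the inequality of \citet{yoshihara} for four ordered observations, and finish with the maximal inequality of \citet{moricz} and the Borel--Cantelli lemma. Their variance estimator takes three further lemmas, one of which splits a weighted fourfold sum into nine parts.

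None of these steps occurs below. The kernel is only evaluated at variables with distribution $F$, so one Hoeffding decomposition suffices. The only second moment of a degenerate sum that we expand concerns a rectangle and two independent series, where the covariance is a function of two lags. The maximum over $k$ comes with the triangle inequality, and the variance estimator needs no further lemma.

Among later papers, \citet{vw} use a variant of Theorem \ref{th:fclt} to study $U$-quantiles, and \citet{dvw26} base their comparison of change-point tests on high-level conditions such as $E\max_{k\le n}D_k^2=o(n^3)$. That bound follows from \eqref{eq:goal} below. For data that are themselves absolutely regular, \citet{giraudo23} derives an invariance principle from a deviation inequality involving several $U$-statistics of independent data. \citet{giraudo26} treats kernels of any order by truncation, a count of index configurations and a maximal inequality. These two papers allow weaker moment and mixing conditions, but do not cover near epoch dependence. \citet{tsyawo} obtains a central limit theorem and a variance estimator through $m$-dependent approximations, for an underlying process with independent terms. We have not found the reduction to strips of fixed width in this literature.

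The individual tools have precedents. Lemma \ref{lem:couple} is a version of the couplings in \citet{bbd} and \citet[Lemma D.1]{dvww}. Lemma \ref{lem:pert} is the customary way of using the variation condition, compare Lemmas A.2 and D.2 of the latter paper. Bounding a covariance of degenerate terms by making one argument independent is Yoshihara's idea; it is carried out by coupling in \citet{dw} and \citet{leucht}. Variance bounds over rectangles are familiar from two-sample $U$-statistics \citep{df,ds}. Averaging over blocks whose length tends to infinity last is a standard device of ergodic theory.

\section{Conclusion}

The invariance principle requires cancellation only within strips of fixed width, and one estimate for such strips also controls the variance estimator. The argument gives no rate for the degenerate part, whereas Lemma D.6 of \citet{dvww} states an almost sure one. Their limit theorems considered here do not need a rate, but questions about the speed of convergence would call for finer estimates.

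\appendix
\section*{Appendix}

Appendix \ref{app:pned} contains the coupling and its effect on the kernel, Appendix \ref{app:strips} the strip estimate, and Appendix \ref{app:proofs} the proofs of the results stated above. Assumptions \ref{ass:dep}, \ref{ass:mom} and \ref{ass:var} are in force. Constants $C$ may depend on the process, on $g$, on $\kappa$ and on the constants in the assumptions, and on nothing else. We abbreviate
\[
 p=2+\delta,\qquad\gamma=\frac{\delta}{2+\delta}=1-\frac2p,\qquad\pi_l=2a_l\Phi(l^{-6})+\beta_l .
\]
Then $\pi_l^\gamma\le Cl^{-6}+\beta_l^\gamma$. Since $\beta_k$ is non-increasing, $l^2\beta_l^\gamma\le4\sum_{k\ge l/2}k\beta_k^\gamma\to0$. Hence
\begin{equation}\label{eq:rates}
 \sum_{l\ge1}l\,\pi_l^\gamma<\infty\qquad\text{and}\qquad\pi_l^{\gamma/2}=o(1/l).
\end{equation}

\section{$P$-NED: Decoupling past and future}
\label{app:pned}

We use the lemma of \citet{berbee}: if $S$ and $T$ are random elements of Polish spaces whose $\sigma$-fields have absolute regularity coefficient $\beta$, then there is a copy $T^*$ of $T$, independent of $S$, with $P(T^*\ne T)=\beta$.

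\begin{lemma}\label{lem:couple}
For each $l\ge1$ there are two copies $(\bX_i')$ and $(\bX_i'')$ of the series $(\bX_i)$, independent of each other, such that
\[
 P\big(|\bX_i-\bX_i'|_1>2l^{-6}\big)\le\pi_l\quad(i\le0),\qquad
 P\big(|\bX_j-\bX_j''|_1>2l^{-6}\big)\le\pi_l\quad(j\ge3l).
\]
\end{lemma}

\begin{proof}
Apply Berbee's lemma to $S=(\bZ_k)_{k\le l}$ and $T=(\bZ_k)_{k\ge2l}$, so that $P(T^*\ne T)=\beta_l$. Let $\mu_S$ and $\nu_T$ be the conditional distributions of the whole series $(\bX_i)$ given $S$ and given $T$, respectively. Given all variables so far, draw the pair $((\bX_i'),(\bX_i''))$ from $\mu_S\otimes\nu_{T^*}$. The two series are independent because $S$ and $T^*$ are. Furthermore, $((\bX_i'),S)$ is distributed as $((\bX_i),S)$, and $((\bX_i''),T^*)$ as $((\bX_i),T)$.

For $j\ge3l$, the approximation $f_l(\bZ_{j-l},\ldots,\bZ_{j+l})$ is a function $\varphi(T)$. Each of $|\bX_j-\varphi(T)|_1$ and $|\bX_j''-\varphi(T^*)|_1$ exceeds $l^{-6}$ with probability at most $a_l\Phi(l^{-6})$. Adding $P(T^*\ne T)$ gives the second bound. For $i\le0$ the approximation is a function of $S$, and the first bound follows in the same way.
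\end{proof}

\begin{lemma}\label{lem:mom}
We have $E|g(\bX,\bY)|^p\le M$. Consequently $\|g_1(\bX)\|_p$, $\|g_2(\bX,\bY)\|_p$ and $\|g_2(\bX_i,\bX_j)\|_p$, $i\ne j$, are at most $C$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:couple}, we have $|g(\bX_0,\bX_{3l})-g(\bX_0',\bX_{3l}'')|\le\omega_{2l^{-6}}(\bX_0',\bX_{3l}'')$ outside an event of probability at most $2\pi_l\to0$. The right-hand side tends to $0$ in $L_2$ by Assumption \ref{ass:var}. So $g(\bX_0,\bX_{3l})\cid g(\bX,\bY)$, and Fatou's lemma gives the first claim. The others follow from Jensen's and Minkowski's inequalities.
\end{proof}

Thus $g_1$ is defined $F$-almost everywhere. This is enough, as its arguments will always have distribution $F$.

\begin{lemma}\label{lem:pert}
Let $1\le q\le2$ and $\varepsilon>0$. Let $\bV_1,\bV_1',\bV_2,\bV_2'$ each have distribution $F$, and suppose $P(|\bV_c-\bV_c'|_1>\varepsilon)\le\pi$ for $c=1,2$. Then
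\[
 \|g_1(\bV_1)-g_1(\bV_1')\|_q\le C\big(\sqrt\varepsilon+\pi^{1/q-1/p}\big).
\]
If moreover $\bV_1',\bV_2'$ are independent and $E|g(\bV_1,\bV_2)|^p\le M$, the same bound holds for $\|g_2(\bV_1,\bV_2)-g_2(\bV_1',\bV_2')\|_q$.
\end{lemma}

\begin{proof}
Both differences have $L_p$ norm at most $C$ by Lemma \ref{lem:mom}, so we may assume $\varepsilon<\varepsilon_0$. By H\"older's inequality, the event $\{\max_c|\bV_c-\bV_c'|_1>\varepsilon\}$ contributes at most $C\pi^{1/q-1/p}$. Put $\bar\omega_\varepsilon(\bx)=E\omega_\varepsilon(\bx,\bY)$. Outside that event, the two differences are bounded in absolute value by
\[
 \bar\omega_\varepsilon(\bV_1')\qquad\text{and}\qquad\omega_\varepsilon(\bV_1',\bV_2')+\bar\omega_\varepsilon(\bV_1')+\bar\omega_\varepsilon(\bV_2'),
\]
respectively. Each of these terms has $L_2$ norm at most $\sqrt{L\varepsilon}$, by Assumption \ref{ass:var} and Jensen's inequality.
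\end{proof}

We shall take $\varepsilon=2l^{-6}$. The exponent of $\pi$ is $\gamma/2$ for $q=2$, and it is $\gamma$ for $q=p/(p-1)$.

\section{Rectangles and strips}
\label{app:strips}

\begin{lemma}\label{lem:rect}
Let $(\bY_j)$ be an independent copy of $(\bX_i)$. For all finite sets $I,J\subset\Z$,
\[
 \Big\|\sum_{i\in I}\sum_{j\in J}g_2(\bX_i,\bY_j)\Big\|_2\le C\sqrt{|I|\,|J|}.
\]
Also, $\sum_{r\in\Z}|E[g_1(\bX_0)g_1(\bX_r)]|<\infty$.
\end{lemma}

\begin{proof}
The two series are independent and stationary, so
\[
 c(r,s)=E\big[g_2(\bX_i,\bY_j)\,g_2(\bX_{i+r},\bY_{j+s})\big]
\]
does not depend on $i$ and $j$. For the first claim it suffices to show $\sum_{r,s}|c(r,s)|<\infty$.

Let $r\ge3$ and $l=\lfloor r/3\rfloor$. Take the copies from Lemma \ref{lem:couple}, and let $(\bY_j)$ be independent of the three series jointly. Then $E[g_2(\bX_0',\bY_0)g_2(\bX_r'',\bY_s)]=0$, because $g_2$ is degenerate and $\bX_0'$ is independent of $(\bX_r'',\bY_0,\bY_s)$. Subtract this from $c(r,s)$ and change one factor at a time. H\"older's inequality and Lemma \ref{lem:pert} with $q=p/(p-1)$ give
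\begin{align*}
 |c(r,s)|&\le C\|g_2(\bX_0,\bY_0)-g_2(\bX_0',\bY_0)\|_q+C\|g_2(\bX_r,\bY_s)-g_2(\bX_r'',\bY_s)\|_q\\
 &\le C\big(l^{-3}+\pi_l^\gamma\big).
\end{align*}
Since $c(r,s)=c(-r,-s)=c(s,r)$, this bound holds with $l=\lfloor k/3\rfloor$ for each of the $8k$ pairs with $\max(|r|,|s|)=k\ge3$. Summability now follows from \eqref{eq:rates}. The same subtraction, starting from $E[g_1(\bX_0')g_1(\bX_r'')]=0$, gives $|E[g_1(\bX_0)g_1(\bX_r)]|\le C(l^{-3}+\pi_l^\gamma)$ and hence the second claim.
\end{proof}

\begin{lemma}\label{lem:strip}
There is a constant $C$ such that, for every $m\ge1$,
\[
 \limsup_{t\to\infty}\ t^{-1/2}\,\|D_{t+m}-D_t\|_2\le C\sqrt m .
\]
In particular, $\|D_j-D_{j-1}\|_2\le C\sqrt j$ for all $j\ge1$.
\end{lemma}

\begin{proof}
The strip $D_{t+m}-D_t$ is the sum of $g_2(\bX_i,\bX_j)$ over $t<j\le t+m$ and $1\le i<j$. Let $1\le l<t/3$. At most $m(3l+m)$ terms have $i>t-3l$, and each has $L_2$ norm at most $C$. After a time shift, which does not change the norm, the other terms form a sum over the rectangle
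\[
 3l-t<i\le0,\qquad 3l<j\le3l+m .
\]
There we replace $g_2(\bX_i,\bX_j)$ by $g_2(\bX_i',\bX_j'')$, with the copies from Lemma \ref{lem:couple}. By Lemma \ref{lem:pert} with $q=2$, this costs at most $C(l^{-3}+\pi_l^{\gamma/2})$ per term. Lemma \ref{lem:rect} applies to the resulting sum. Altogether,
\[
 \|D_{t+m}-D_t\|_2\le C\Big(m(l+m)+tm\big(l^{-3}+\pi_l^{\gamma/2}\big)+\sqrt{tm}\Big).
\]
Choose $l=\lceil\eta\sqrt t\,\rceil$ with $\eta>0$. The middle term is then $o(\sqrt t)$ by \eqref{eq:rates}, so the upper limit is at most $C(m\eta+\sqrt m)$. Let $\eta\to0$.
\end{proof}

\section{Proofs of Sections \ref{sec:inv} and \ref{sec:tau}}
\label{app:proofs}

For the linear part we quote two standard results on ordinary sums, as do \citet{dvww}. Let $(\xi_i)$ be real-valued and jointly stationary with $(\bZ_i)$. Suppose that $E\xi_0=0$, that $E|\xi_0|^p<\infty$ with $p>2$, that $n^{-1}E(\xi_1+\dots+\xi_n)^2\to\sigma^2$, and that
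\[
 \beta_k=O(k^{-a}),\qquad\|\xi_0-E(\xi_0\mid\F_{-k}^k)\|_2=O(k^{-b})\qquad\text{for some }a>\frac p{p-2},\ b>\frac12 .
\]
Then the following hold.
\begin{itemize}
\item[(L1)] If $\sigma>0$, then $(n^{-1/2}\sum_{i\le ns}\xi_i)_{s\in[0,1]}\cid\sigma W$ in $D[0,1]$. See \citet[Corollary 3.2]{ww} or \citet[Theorem 3.1]{djd-fclt}.
\item[(L2)] Under Assumption \ref{ass:hac}, $n^{-1}\sum_{i,j=1}^n\kappa(|i-j|/b_n)\,\xi_i\xi_j\cip\sigma^2$. See \citet[Theorem 2.1]{djd-hac}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:fclt} (invariance principle)]
\emph{Degenerate part.} Fix $m$. Each $D_k$ consists of $\lfloor k/m\rfloor$ complete strips and fewer than $m$ single rows. Therefore
\[
 \max_{1\le k\le n}\frac{|D_k|}k\ \le\ \sum_{1\le v\le n/m}\frac{|D_{vm}-D_{(v-1)m}|}{vm}\ +\ m\max_{1\le j\le n}\frac{|D_j-D_{j-1}|}j .
\]
By Lemma \ref{lem:strip}, the $v$th summand has $L_2$ norm at most $C/\sqrt v$ for all but finitely many $v$. So the sum has norm at most $C\sqrt{n/m}+O(1)$ as $n\to\infty$. The last maximum has second moment at most
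\[
 \sum_{j=1}^nj^{-2}\|D_j-D_{j-1}\|_2^2\le C(1+\log n).
\]
Thus $\limsup_nn^{-1/2}\|\max_{k\le n}|D_k|/k\|_2\le C/\sqrt m$. As $m$ is arbitrary,
\begin{equation}\label{eq:goal}
 \Big\|\max_{1\le k\le n}\frac{|D_k|}k\Big\|_2=o(\sqrt n).
\end{equation}

\emph{Linear part.} Put $\xi_i=g_1(\bX_i)$. By \eqref{eq:hoeffding} and \eqref{eq:goal}, it remains to prove the conclusion of (L1) for this sequence. It is centered and lies in $L_p$. Its covariances are absolutely summable by Lemma \ref{lem:rect}, which gives the convergence of the variances. We saw before \eqref{eq:rates} that $\beta_k=O(k^{-2/\gamma})$, and $2/\gamma=2p/(p-2)$. Finally, let $\bV$ be a conditionally independent copy of $\bX_0$ given $\F_{-l}^l$. Comparing both with $f_l(\bZ_{-l},\ldots,\bZ_l)$ shows $P(|\bX_0-\bV|_1>2l^{-6})\le2a_l\Phi(l^{-6})\le Cl^{-6/\gamma}$. By Jensen's inequality and Lemma \ref{lem:pert},
\[
 \|\xi_0-E(\xi_0\mid\F_{-l}^l)\|_2\le\|g_1(\bX_0)-g_1(\bV)\|_2\le Cl^{-3}.
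\]
So (L1) completes the proof if $\sigma>0$.

If $\sigma=0$, take i.i.d.\ standard normal variables $N_i$, independent of everything else, and $\eta>0$. The process $((\bZ_i,N_i))$ has the same coefficients $\beta_k$, and (L1) applies to both $\xi_i+\eta N_i$ and $\eta N_i$. Hence $n^{-1/2}\max_{k\le n}|\xi_1+\dots+\xi_k|$ is bounded by the sum of two variables, each converging in distribution to $\eta\sup|W|$. Since $\eta$ is arbitrary, it tends to $0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hac} (variance estimation)]
Keep $\xi_i=g_1(\bX_i)$, let $e_i=n^{-1}\sum_{j=1}^ng_2(\bX_i,\bX_j)$, and denote averages over $1\le i\le n$ by a bar. Expressing $g$ through $U$, $g_1$ and $g_2$ in \eqref{eq:hac} gives
\[
 u_i:=\hat\xi_i-\xi_i=e_i-\bar e-\bar\xi .
\]
The sum $ne_i$ consists of the row $D_i-D_{i-1}$, one diagonal term, and a row for the time-reversed process. Our assumptions are invariant under time reversal, so Lemma \ref{lem:strip} gives $\|e_i\|_2\le Cn^{-1/2}$. Summability of the covariances gives $\|\bar\xi\|_2\le Cn^{-1/2}$. The vector $\bu=(u_1,\ldots,u_n)^\top$ therefore satisfies
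\begin{equation}\label{eq:error}
 E|\bu|_2^2\le C .
\end{equation}
Let $\bxi=(\xi_1,\ldots,\xi_n)^\top$, and let $K$ be the symmetric matrix with entries $K_{ij}=\kappa(|i-j|/b_n)$. Its absolute row sums, and hence its operator norm, are $O(b_n)$. Summability of the covariances also gives $E|K\bxi|_2^2\le C\sum_{i,j}K_{ij}^2=O(nb_n)$. By the Cauchy--Schwarz inequality,
\[
 E\Big|\hat\sigma_n^2-\frac1n\bxi^\top K\bxi\Big|=\frac1nE\big|2\bu^\top K\bxi+\bu^\top K\bu\big|=O\Big(\sqrt{\frac{b_n}n}+\frac{b_n}n\Big)\to0 .
\]
Now apply (L2), whose conditions were checked in the preceding proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tau} (Kendall's tau)]
The kernel is bounded, so the moment conditions hold. Both marginal distribution functions are Lipschitz. Hence, with probability at least $1-C\varepsilon$, the independent vectors $\bX$ and $\bY$ differ by more than $2\varepsilon$ in both coordinates. In that case $\omega_\varepsilon(\bX,\bY)=0$, and always $\omega_\varepsilon\le2$. This verifies Assumption \ref{ass:var}, and Corollary \ref{cor:cusum} applies.

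It remains to see that $\hat\psi_i$ may replace $\hat\xi_i$. The proof of Theorem \ref{th:hac} uses only \eqref{eq:error}, so it suffices to show $\|\hat\psi_i-\hat\xi_i\|_2\le Cn^{-1/2}$. We have
\[
 \hat\psi_i=\frac1n\sum_{j=1}^n\big(2\cdot\mathbf 1_{\{X_{j1}\le X_{i1}\}}-1\big)\big(2\cdot\mathbf 1_{\{X_{j2}\le X_{i2}\}}-1\big)-\hat\tau_n .
\]
The $j$th summand equals $g(\bX_i,\bX_j)$ unless $\bX_i$ and $\bX_j$ are tied in a coordinate. If $T_i$ counts these $j\le n$, then $|\hat\psi_i-\hat\xi_i|\le(T_i+1)/n$. By Lemma \ref{lem:couple} and the first paragraph, a tie at lag $r\ge3$ has probability at most $2\pi_l+Cl^{-6}$, where $l=\lfloor r/3\rfloor$. This is summable in $r$, so $ET_i^2\le nET_i\le Cn$, as required.
\end{proof}

\end{document}
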